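\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathcal B}
\newcommand{\N}{\mathcal N}
\newcommand{\K}{\mathcal K}
\newcommand{\G}{\mathcal G}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}

\title{Finite Structure of Replica Symmetry Breaking\\ in Multi-Species Spherical Spin Glasses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the minimizer of the Crisanti--Sommers functional for spherical
spin glasses with $r\ge2$ species. Suppose that the species are connected by
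2-spin interactions, or by arbitrary interactions when every species feels an
external field. We prove that the support of the minimizer is a finite union
of points and analytic arcs, and that the number of pieces is bounded
uniformly in the temperature. In particular, infinitely many levels of replica
symmetry breaking can occur only through full replica symmetry breaking. No
convexity of the covariance is assumed. For all other models we prove that no
marginal has a singular continuous part, and that the pieces of its support
accumulate at no more than $r$ points.
\end{abstract}

\section{Introduction}

We consider spherical mixed $p$-spin glasses in which the spins are divided
into $r$ species. The order parameter of such a model is a probability measure
$\mu$ on $[0,1)^r$ which minimizes the Crisanti--Sommers functional
\cite{CS,BS1,BS2}. The phase is read off from the support of $\mu$. One point
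means replica symmetry, $k+1$ points mean $k$-step replica symmetry breaking
(RSB), and an arc means full RSB. The definition of $\mu$ also leaves room for
an infinite sequence of atoms, for infinitely many arcs, and for Cantor sets.
Our subject is whether these can occur.

Most of the paper concerns \emph{connected} models, defined in Section
\ref{SEC:notation}. These include all models whose 2-spin interactions connect
the species, so every model becomes connected after an arbitrarily small
perturbation. They also include all models with a field on every species,
apart from those which split into independent subsystems. For connected models
we prove that the support of $\mu$ consists of finitely many points and
analytic arcs, with one bound on the number of pieces valid at every
temperature (Theorem \ref{main}). For arbitrary models we prove a weaker
statement, which leaves at most $r$ points where pieces might accumulate
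(Theorem \ref{general}). We do not decide whether they ever do.

For one species the answer is known. Building on work of Crisanti and Sommers
\cite{CS} and Talagrand \cite{T}, Jagannath and Tobasco \cite{JT} recast the
optimality conditions as an obstacle problem. They showed that the support is
controlled by the sign changes of $\big((\xi'')^{-1/2}\big)''$, where $\xi$ is
the covariance, and so has finitely many components. Particular one-species
models have since been analyzed in detail; see for instance \cite{AZe,AZh}.

For several species much less was known. Bates and Sohn established the
variational formula for convex covariances \cite{BS1,BS2}, and gave conditions
under which different species break symmetry at the same levels; see also
\cite{CM1}. They left the question of what these levels are for future work,
and recorded the expectation that an infinite support must contain an interval
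\cite[Section 1]{BS2}. Theorem \ref{main} confirms this expectation for
connected models. Recent work has identified the free energy of non-convex
models \cite{CM2} and examined the convex structure of the variational problem
\cite{Con}. To our knowledge no bound on the number of components was
available for coupled species, even at a fixed temperature.

The argument of \cite{JT} does not carry over. With one species, the function
whose signs matter is determined by $\xi$ in advance. With several species the
support lies on an unknown curve. The corresponding function depends on that
curve and on $\mu$ itself, and it loses analyticity at the ends of the gaps
that one is trying to count. In closely related problems of optimal control,
analytic data do allow infinitely many accumulating contacts \cite{Rob}.

We use the signs of the coefficients of $\xi$ to construct a canonical curve
through the support. Along this curve the optimality conditions become a
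fourth order obstacle problem coupled to an analytic differential equation. We
then count the gaps of such a problem by comparison with a single polynomial
of bounded degree, on all scales at once. Several ingredients are classical.
The change of coordinates in Section \ref{SEC:count} is a form of Goh's
transformation \cite{G}. The use of the Noetherian property to bound numbers
of zeros or switchings goes back to Bautin \cite{Ba} and Sussmann \cite{S}.
Local analytic bounds are made uniform by compactness, as in \cite{Rou} for
limit cycles and in \cite{KRRS} for entropy maximizers.

\section{Notation and background}
\label{SEC:notation}

Fix $\lambda_1,\dots,\lambda_r>0$ with sum $1$. Let $\xi(x_1,\dots,x_r)$ be a
power series with nonnegative coefficients and no constant or linear terms,
convergent on $[-1-\eps_0,1+\eps_0]^r$ for some $\eps_0>0$. Split $N$ spins
into $r$ groups of sizes $N_s$, with $N_s/N\to\lambda_s$. A configuration is
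$\sigma=(\sigma_1,\dots,\sigma_r)$, where $\sigma_s$ lies on the sphere of
radius $\sqrt{N_s}$ in $\R^{N_s}$. The Hamiltonian $H_N$ is the centered
Gaussian process with
\[
\mathbb E\,H_N(\sigma)H_N(\sigma')
=N\,\xi\Big(\frac{\sigma_1\cdot\sigma_1'}{N_1},\dots,
\frac{\sigma_r\cdot\sigma_r'}{N_r}\Big).
\]
At inverse temperature $\beta>0$ and external field $h\in\R^r$ the free energy
is
\[
F_N=\frac1N\log\int\exp\Big(\beta H_N(\sigma)
+\beta\sum_s h_s\,\sigma_s\cdot\one\Big)\,d\sigma ,
\]
where $d\sigma$ is the uniform probability measure and $\one=(1,\dots,1)$.

Let $\mu$ be a probability measure with compact support in $[0,1)^r$ and
marginals $\mu_s$. For $q\in[0,1]$ put
\begin{equation}\label{defd}
d_s(q)=\beta\int_q^1\mu_s([0,q'])\,dq'
=\beta\int\big(1-\max(q,x_s)\big)\,\mu(dx).
\end{equation}
The function $d_s$ is nonincreasing, is at most $\beta$, and equals
$\beta(1-q)$ to the right of $\supp\mu_s$. The \emph{Crisanti--Sommers
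functional} is
\begin{equation}\label{CS}
\B(\mu)=\frac{\beta^2}2\Big(\xi(\one)-\int\xi\,d\mu\Big)
+\sum_s\frac{\lambda_s}2\Big[\beta h_s^2d_s(0)
+\int_0^1\Big(\frac{\beta}{d_s(q)}-\frac1{1-q}\Big)dq\Big].
\end{equation}
We order $\R^r$ coordinatewise, and call $\mu$ \emph{monotone} if its support
is totally ordered. The following is proved in \cite[Section 2]{BS2}.

\begin{theorem}[Bates and Sohn]\label{BSthm}
The infimum of $\B$ over monotone measures with compact support in $[0,1)^r$
is attained. If $\xi$ is convex on $[0,1]^r$, then $F_N$ converges almost
surely to this infimum.
\end{theorem}

\noindent (In \cite{BS2} a monotone measure is written as the image of a
measure $\zeta$ on $[0,1]$ under a nondecreasing curve $\Phi$ with
$\sum_s\lambda_s\Phi^s(q)=q$. Substituting $\Phi^s(q)$ for $q$ in the $s$th
term of their functional gives (\ref{CS}).)

From now on $\mu$ is any minimizer. We never assume that $\xi$ is convex. The
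map $x\mapsto\sum_s\lambda_sx_s$ is a homeomorphism from $\supp\mu$ onto a
compact subset of $\R$. A \emph{gap} is a pair of distinct support points with
no other support point between them. If there are $n$ gaps then there are
$n+1$ components.

For $A\subset\{1,\dots,r\}$ let $\one_A$ be its indicator vector. Let
$\Gamma_A$ be the graph on the species in which $s\ne t$ are adjacent when
\[
\partial_s\partial_t\xi(\one_A)>0 .
\]
The model is \emph{connected} if $\Gamma_A$ is connected for
$A=\{s:h_s\neq0\}$. The graph $\Gamma_\emptyset$ records the 2-spin
interactions and is contained in every $\Gamma_A$. At the other extreme,
$\Gamma_{\{1,\dots,r\}}$ is connected unless $\xi$ is a sum of functions of
disjoint sets of variables.

\section{Reduction to One Dimension}
\label{SEC:reduce}

\subsection{The Euler--Lagrange conditions}

Define the \emph{potential} of $\mu$ on $[0,1)^r$ by
\begin{equation}\label{Psi}
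\Psi(x)=\xi(x)-\sum_s\lambda_sV_s(x_s),\qquad
V_s''=d_s^{-2},\quad V_s'(0)=-h_s^2,\quad V_s(0)=0 .
\end{equation}
It is of class $C^2$, and it extends past the faces $x_s=0$ if we put
$d_s(q)=d_s(0)$ for $q<0$. The \emph{state} of a point $x$ is
\[
y=(x,d)=\big(x_1,\dots,x_r,d_1(x_1),\dots,d_r(x_r)\big)\in\R^{2r}.
\]
The Hessian of $\Psi$ depends only on the state. It is
\begin{equation}\label{M}
M(x,d)=\nabla^2\xi(x)-\diag(\lambda_s/d_s^2).
\end{equation}
As a function of $2r$ independent variables, $M$ is analytic and does not
involve $\beta$, $h$ or $\mu$. Its off-diagonal entries are nonnegative when
$x\ge0$.

We claim no novelty for the next lemma; compare \cite{T,JT,BS2,Con}.

\begin{lemma}\label{EL}
Every $x\in\supp\mu$ maximizes $\Psi$ over $[0,1)^r$. At such a point $M$ is
negative semidefinite and $\nabla\Psi(x)=0$, that is,
\begin{equation}\label{stationary}
\partial_s\xi(x)+\lambda_sh_s^2=\lambda_s\int_0^{x_s}\frac{dq}{d_s(q)^2}
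\qquad\text{for all }s.
\end{equation}
\end{lemma}

\begin{proof}
Among measures with given marginals, the monotone one maximizes the integral
of every monomial \cite{L}, and hence that of $\xi$. The other terms of
(\ref{CS}) depend only on the marginals. So $\mu$ minimizes $\B$ among
\emph{all} probability measures with compact support in $[0,1)^r$. For
$x\in[0,1)^r$, formulas (\ref{defd}) and (\ref{CS}) give
\[
\frac{d}{d\eps}\Big|_{\eps=0^+}\B\big((1-\eps)\mu+\eps\delta_x\big)
=\frac{\beta^2}{2}\Big(\int\Psi\,d\mu-\Psi(x)\Big).
\]
This is nonnegative for every $x$, which proves the first claim.

Let $x\in\supp\mu$. If $x_s>0$ then $\partial_s\Psi(x)=0$. If $x_s=0$ then
$\partial_s\Psi(x)\le0$ by maximality, while
$\partial_s\Psi(x)=\partial_s\xi(x)+\lambda_sh_s^2\ge0$. Thus the gradient
vanishes, and so $w^TMw\le0$ for all $w\ge0$. For general $w$ we have
$w^TMw\le|w|^TM|w|$, where $|w|$ is the vector of absolute values.
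\end{proof}

Next we confine the states to a compact set which does not depend on the
temperature.

\begin{lemma}\label{compact}
Let $r\ge2$, let $\Gamma_A$ be connected, and let $H\ge1$. Suppose that
\begin{equation}\label{fields}
|h_s|\le H\ \text{ for all }s,\qquad |h_s|\ge1/H\ \text{ for }s\in A.
\end{equation}
There are $\beta_0,c_0>0$, depending only on $\lambda,\xi,A,H$, with the
following properties. If $\beta\le\beta_0$ then $\mu$ is a single atom. If
$\beta\ge\beta_0$ then every $x\in\supp\mu$ satisfies $x\ge c_0\one_A$ and
$c_0\le d_s(x_s)\le1/c_0$ for all $s$.
\end{lemma}

\begin{proof}
Since $d_s\le\beta$, the potential is strictly concave for small $\beta$, and
the first claim follows from Lemma \ref{EL}.

Let $\beta\ge\beta_0$, and let $x^0$ and $x^*$ be the least and greatest
points of the support. By (\ref{stationary}) at $x^*$ we have
$x^*_s/d_s(0)^2\le C$. Also $d_s(0)\ge\beta(1-x_s^*)$. Using the first
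inequality if $x_s^*\ge1/2$ and the second otherwise, we get $d_s(0)\ge c$.

On $[0,x_s^0]$ the function $d_s$ is constant. So (\ref{stationary}) at $x^0$
gives $x_s^0\ge h_s^2d_s(0)^2$, which is bounded below for $s\in A$. It
follows that $\partial_s\partial_t\xi(x^0)\ge c$ for every edge $st$ of
$\Gamma_A$. Since $M\le0$ at $x^0$,
\[
c^2\le M_{st}^2\le M_{ss}M_{tt}\le\frac{\lambda_s\lambda_t}{d_s(0)^2d_t(0)^2}.
\]
Every species has a neighbor, so $d_s(0)\le C$ for all $s$.

It remains to bound $d_s(x_s^*)$ from below. By Fubini's theorem and
(\ref{stationary}),
\begin{align*}
\frac1{d_s(x_s^*)}-\frac1{d_s(0)}
&=\beta\int\Big(\int_{x_s}^{x_s^*}\frac{dq}{d_s(q)^2}\Big)\mu(dx)
=\frac\beta{\lambda_s}\int\big(\partial_s\xi(x^*)-\partial_s\xi(x)\big)\mu(dx)\\
&\le C\sum_t\beta\int(1-x_t)\,\mu(dx)=C\sum_td_t(0).
\end{align*}
The right side is bounded.
\end{proof}

\subsection{The ridge of the potential}

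Call $y_0\in[0,1]^r\times(0,\infty)^r$ \emph{regular} if $M(y_0)$ is negative
semidefinite and irreducible. Irreducible means that the nonzero off-diagonal
entries connect the species; for $r=1$ this is no condition. We write $\perp$
for the set of indices $\{2,\dots,r\}$.

At a regular point, $M_{\perp\perp}$ is negative definite. Indeed, suppose
$w\ne0$, $w_1=0$ and $w^TMw=0$. Then $|w|^TM|w|=0$, so $M|w|=0$. Hence
$M_{st}=0$ whenever $w_s=0$ and $w_t\ne0$, contrary to irreducibility. Near
$y_0$ we can therefore define an analytic vector $X(y)$ and an analytic
function $E(y)$ by
\begin{equation}\label{XE}
X_1=1,\qquad MX=(E,0,\dots,0)^T .
\end{equation}
The matrix $-M_{\perp\perp}(y_0)$ is positive definite with nonpositive
off-diagonal entries, so its inverse has nonnegative entries. Thus
$X(y_0)\ge0$. If $X_s(y_0)=0$, row $s$ of (\ref{XE}) gives $M_{st}=0$ whenever
$X_t(y_0)>0$. By irreducibility, all entries of $X(y_0)$ are positive.

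Introduce the vector fields $f_0=(X,0)$ and $f_1=(0,-X)$ on the state space.
We have $E=X^TMX$. When differentiating this expression we may hold $X$
fixed, by (\ref{XE}). Therefore
\begin{equation}\label{derivE}
f_0\cdot\nabla E=\nabla^3\xi\,[X,X,X],\qquad
f_1\cdot\nabla E=-2\sum_s\frac{\lambda_sX_s^3}{d_s^3}<0 .
\end{equation}

\begin{lemma}\label{ridge}
Let $\Omega$ be an open box about a regular point, on which $M_{\perp\perp}$
is negative definite and $X$ has positive entries. Let $x^-\le x^+$ be
distinct points of $\supp\mu$ with states in $\Omega$, and put
$T=[x_1^-,x_1^+]$. There is a $C^1$ curve $x(\tau)$, $\tau\in T$, with
$x_1(\tau)=\tau$ and all coordinates strictly increasing, which contains every
support point between $x^-$ and $x^+$. Its state $y(\tau)$ stays in $\Omega$.
The functions
\[
u(\tau)=\beta\mu_1([0,\tau]),\qquad \psi(\tau)=\Psi(x(\tau))-\Psi(x^-)
\]
satisfy
\begin{equation}\label{system}
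y'=f_0(y)+u\,f_1(y)\ \text{ a.e.},\qquad \psi''=E(y),\qquad \psi\le0 .
\end{equation}
Moreover $\psi=\psi'=0$ on $T\cap\supp\mu_1$.
\end{lemma}

\begin{proof}
Let $R=\{x:x^-\le x\le x^+\}$. Each $d_s$ is monotone, so all points of $R$
have states in $\Omega$. Thus $\Psi$ is strictly concave on every slice
$R\cap\{x_1=\tau\}$. Let $x(\tau)$ be its maximizer there; this is continuous
in $\tau$.

We claim that $\partial_s\Psi(x(\tau))=0$ for $s\ge2$. If this derivative were
positive then $x_s(\tau)=x_s^+$. But $\partial_s\Psi$ is nondecreasing in the
other coordinates, so
$\partial_s\Psi(x(\tau))\le\partial_s\Psi(x^+)=0$. A negative derivative is
excluded in the same way, using $x^-$.

By the implicit function theorem the curve is $C^1$ and $(Mx')_\perp=0$. This
says that $x'=X(y)$, so every coordinate is strictly increasing. Support
points in $R$ maximize $\Psi$, and therefore lie on the curve. Every other
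support point is below $x^-$ or above $x^+$. Consequently
$\mu_s([0,x_s(\tau)])=\mu_1([0,\tau])$ for all $s$ and all $\tau$ in the
interior of $T$. By (\ref{defd}), the derivative of $d_s(x_s(\tau))$ is
$-uX_s$ almost everywhere. Finally $\psi'=\partial_1\Psi(x(\tau))$ and
$\psi''=(MX)_1=E$. The remaining claims follow from Lemma \ref{EL}.
\end{proof}

\section{Finite Structure}
\label{SEC:finite}

\subsection{Counting gaps}
\label{SEC:count}

We now analyze the system (\ref{system}) on its own, without reference to spin
glasses.

\begin{proposition}\label{count}
Let the vector fields $f_0,f_1$ and the function $E$ be real analytic near a
point $y_0$, with $(f_1\cdot\nabla E)(y_0)<0$. There are a neighborhood
$\Omega$ of $y_0$ and numbers $\delta>0$ and $n_0<\infty$ with the following
property.

Let $T$ be a compact interval of positive length at most $\delta$. Let
$y:T\to\Omega$ be Lipschitz, let $u$ be bounded and nondecreasing, and let
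$\psi\in C^2(T)$. Let $S$ be the union of the endpoints of $T$ and the support
of the measure $du$. Suppose that (\ref{system}) holds and that $\psi=\psi'=0$
on $S$. Then $T\setminus S$ has at most $n_0$ components. On any open interval
contained in $S$, the functions $y$ and $u$ are analytic, and they extend
analytically past its ends.
\end{proposition}

Here is the idea, ignoring all error terms. In suitable coordinates the system
reads $\psi''''=g_0-du$, where $g_0$ is an analytic function evaluated along
the trajectory. This describes a beam lying below an obstacle. The beam can
leave the obstacle only if $g_0$ is negative somewhere, and it can press
against the obstacle only if $g_0$ is positive somewhere nearby. So the gaps
should be counted by the sign changes of $g_0$. The difficulty is that each
gap perturbs the trajectory, and with it $g_0$. We will see that on every
scale this perturbation is small compared with the size of $g_0$ on that
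scale.

\begin{proof}
If $E(y_0)\ne0$, choose $\Omega$ on which $E\neq0$. Then $\psi'$ cannot vanish
at both ends of $T$, and there is nothing to prove. So assume $E(y_0)=0$.

\medskip\noindent\emph{Step 1: Coordinates.}
The hypersurface $\{E=0\}$ is transverse to $f_1$. Choose analytic coordinates
$(z,\eta)$ near $y_0$ in which this hypersurface is $\{z=0\}$ and
$f_1=-\partial_z$. Then $E=e(y)z$ with $e(y_0)>0$. After multiplying $E$ and
$\psi$ by a constant we may take $e(y_0)=1$. Write $(v(\eta),F(\eta))$ for the
components of $f_0$ on $\{z=0\}$, and define analytic functions of $\eta$ by
\[
G_0=F\cdot\nabla v,\qquad G_{j+1}=F\cdot\nabla G_j .
\]
The ring of convergent power series is Noetherian. Hence, for some $k\ge1$,
the function $G_k$ is a linear combination of $G_0,\dots,G_{k-1}$ with
analytic coefficients near $y_0$.

Fix a compact neighborhood of $y_0$ on which all of this holds. The constants
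$C$, and those implied by $O(\cdot)$, depend only on these data. A small
$\eps>0$ will be fixed in Step 5. We take $\delta\le\eps$, and we take
$\Omega$ inside the fixed neighborhood so small that $|e-1|\le\eps$ on it.

Put $g_j(\tau)=G_j(\eta(\tau))$, and write $v$ for $v(\eta(\tau))$. Since
$\eta'=F(\eta)+O(z)$, we have almost everywhere
\begin{equation}\label{chain}
\begin{gathered}
\psi''=ez,\qquad z'=v-u+O(z),\qquad v'=g_0+O(z),\\
g_j'=g_{j+1}+O(z)\quad(j\le k-2),\qquad
g_{k-1}'=O\big(\max_{j<k}|g_j|\big)+O(z).
\end{gathered}
\end{equation}
On an interval in $S$ we have $z=0$. There $\eta'=F(\eta)$ and $u=v(\eta)$,
which proves the last assertion of the proposition.

Call the components of $T\setminus S$ \emph{gaps}, and call a closed interval
with both ends in $S$ a \emph{window}. We write $\|\cdot\|_J$ for the supremum
norm on $J$. On a window $J$ with left end $a$, let
\[
p(\tau)=z(a)+\int_a^\tau\Big(v(a)+\int_a^{\tau'}g_0-u(\tau')\Big)d\tau' .
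\]
By (\ref{chain}),
\begin{equation}\label{p}
p''=g_0-du,\qquad \|z-p\|_J+\|\psi''-p\|_J\le C\eps\|z\|_J ,
\end{equation}
where the first equation holds in the sense of distributions inside $J$.

\medskip\noindent\emph{Step 2: The size of $z$.}
We claim that every window $J$ of length $\ell$ satisfies
\begin{equation}\label{zbound}
\|z\|_J\le C\ell^2\|g_0\|_J .
\end{equation}
First let $J$ be the closure of a gap. Then $p''=g_0$, so $p$ is within
$\ell^2\|g_0\|_J$ of an affine function $\Lambda$. Since $\psi$ and $\psi'$
vanish at both ends, $\int_J\psi''\Lambda=0$. Thus
\[
c\,\ell\,\|\Lambda\|_J^2\le\int_J\Lambda^2=\int_J\Lambda(\Lambda-\psi'')
\le\ell\,\|\Lambda\|_J\big(\ell^2\|g_0\|_J+C\eps\|z\|_J\big).
\]
Together with (\ref{p}) this gives
$\|z\|_J\le C\ell^2\|g_0\|_J+C\eps\|z\|_J$, and hence (\ref{zbound}) for small
$\eps$. In a general window, each point either lies in the closure of a gap
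contained in $J$, or is an accumulation point of $S$. In the second case
$\psi''=0$ there, because $\psi'$ vanishes on $S$. This proves the claim.

\medskip\noindent\emph{Step 3: One polynomial for all scales.}
Fix $\tau_0\in S$ and set
\[
P(\tau)=\sum_{j<k}g_j(\tau_0)\frac{(\tau-\tau_0)^j}{j!}.
\]
We claim that every window $J$ containing $\tau_0$ satisfies
\begin{equation}\label{poly}
\|g_0-P\|_J\le C\eps\|P\|_J .
\end{equation}
Let $\ell$ be the length of $J$ and let $\rho=\max_{j<k}\ell^j\|g_j\|_J$. By
(\ref{zbound}), $\|z\|_J\le C\ell^2\rho$. The differences $g_j-P^{(j)}$ vanish
at $\tau_0$. Integrating (\ref{chain}) for $j=k-1,k-2,\dots,0$ in turn, we get
\[
\ell^j\|g_j-P^{(j)}\|_J\le C\ell\rho\le C\eps\rho .
\]
As $P$ has degree less than $k$, we also have
$\ell^j\|P^{(j)}\|_J\le C\|P\|_J$. Therefore $\rho\le C\|P\|_J$ for small
$\eps$, and (\ref{poly}) follows.

\medskip\noindent\emph{Step 4: Two inequalities.}
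Let $I=(a,b)$ be a gap, and put $\varphi_I=(\tau-a)^2(b-\tau)^2/|I|^4$. We
integrate by parts and use (\ref{p}), (\ref{zbound}) and $\psi\le0$:
\begin{equation}\label{neg}
\int_Ig_0\varphi_I=\int_Ip\,\varphi_I''
=\frac{24}{|I|^4}\int_I\psi+O\big(\eps|I|\,\|g_0\|_I\big)
\le C\eps|I|\,\|g_0\|_I .
\end{equation}

Next let $J$ be a window of length $\ell$ with a point of $S$ in its interior.
In the coordinate which rescales $J$ to $[0,1]$, call this point $\theta$, and
define
\[
\chi(\tau)=
\begin{cases}
\tau^2(3\theta-\tau-2\theta\tau)/\theta^2, & \tau\le\theta,\\[2pt]
(1-\tau)^2(3\tau-\theta-2\theta\tau)/(1-\theta)^2, & \tau\ge\theta .
\end{cases}
\]
This is a multiple of the Green's function of a clamped beam. It is $C^2$, and
it vanishes with its derivative at $0$ and $1$. For every $\theta$,
\begin{equation}\label{chi}
2\tau^2(1-\tau)^2\le\chi\le3,\qquad \int_0^1|\chi''|\le24 .
\end{equation}
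(On $[0,\theta]$ the function $\chi''$ runs linearly from $6/\theta$ to $-12$,
and the other piece is symmetric.) Now return to the original coordinate. The
function $\chi$ is cubic on each piece, and $\psi=\psi'=0$ at the ends of each
piece, so $\int_J\psi''\chi''=0$. Since $du\ge0$, (\ref{p}) and (\ref{zbound})
give
\begin{equation}\label{pos}
\int_Jg_0\chi\ \ge\ \int_Jp\,\chi''\ \ge\ -C\eps\,\ell\,\|g_0\|_J .
\end{equation}

\medskip\noindent\emph{Step 5: Every gap forces a root.}
We claim that there is a $K>1$, depending only on $k$, with the following
property. Let $I$ be a gap whose closure does not contain $\tau_0$, and let
$\ell$ be the distance from $\tau_0$ to the farther end of $I$. Then $P\not\equiv0$,
and $P$ has a complex root $\omega$ with
\begin{equation}\label{root}
\ell/K\le|\omega-\tau_0|\le K\ell .
\end{equation}

Let $J$ be the window from $\tau_0$ to the farther end of $I$. The nearer end
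of $I$ is an interior point of $J$ in the support of $du$. If $P\equiv0$, then
$g_0=z=0$ on $J$ by (\ref{poly}) and (\ref{zbound}). By (\ref{chain}), $u$ is
then constant inside $J$, a contradiction.

Suppose that $P$ has no root satisfying (\ref{root}), and let $m$ be the
number of roots with $|\omega-\tau_0|<\ell/K$. For such a root,
$\tau-\omega=\tau-\tau_0+O(\ell/K)$. For any other root and $\tau\in J$,
$\tau-\omega=(\tau_0-\omega)(1+O(1/K))$. Multiplying the factors and using
(\ref{poly}), we find a real $\kappa\ne0$ such that
\begin{equation}\label{monomial}
\Big|\frac{g_0(\tau)}{\kappa}-\Big(\frac{|\tau-\tau_0|}{\ell}\Big)^m\Big|
\le\frac{C_k}{K}+C\eps\qquad(\tau\in J),
\end{equation}
where $C_k$ depends only on $k$. On the half of $I$ farther from $\tau_0$ we
have $|\tau-\tau_0|\ge\ell/2$. So for $K$ large and $\eps$ small,
(\ref{monomial}) and (\ref{chi}) yield
\[
\frac1\kappa\int_Ig_0\varphi_I\ge c_k|I|,\qquad
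\frac1\kappa\int_Jg_0\chi\ge c_k\ell,\qquad \|g_0\|_J\le2|\kappa| ,
\]
with $c_k>0$ depending only on $k$. If $\kappa>0$ this contradicts
(\ref{neg}), and if $\kappa<0$ it contradicts (\ref{pos}), once $\eps$ is
small enough. We fix $K$ and $\eps$ accordingly.

\medskip\noindent\emph{Step 6: The count.}
Let $L>2K^2$ be an integer, and put $n_0=4(2L)^{k-1}$. Suppose that there is a
family $\G_1$ of $n_0$ gaps.

Given any family of $n\ge2L$ gaps, cut its convex hull into $L$ equal parts.
Fewer than $L$ of the gaps contain a cut point, so one of the parts contains
at least $n/(2L)$ whole gaps. Repeating this, we obtain families
$\G_1\supset\dots\supset\G_k$ such that $\G_k$ has at least four members, and
the lengths $\ell_i$ of their convex hulls satisfy $\ell_{i+1}\le\ell_i/L$.

Let $\tau_0$ be the right end of the second gap of $\G_k$. For each $i$,
neither the first nor the last gap of $\G_i$ has $\tau_0$ in its closure. One
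of these two gaps has its farther end at a distance between $\ell_i/2$ and
$\ell_i$ from $\tau_0$. By Step 5, $P$ has a root in each of the annuli
\[
\ell_i/(2K)\le|\omega-\tau_0|\le K\ell_i,\qquad i=1,\dots,k .
\]
These $k$ annuli are disjoint, while $P$ is nonzero and has degree less than
$k$. This is a contradiction.
\end{proof}

\subsection{Finitely many levels}

We can now state and prove our principal result.

\begin{theorem}\label{main}
Let $r\ge2$, let $\Gamma_A$ be connected, and let $H\ge1$. There is a number
$\N=\N(\lambda,\xi,A,H)$ such that, for every $\beta>0$ and every $h$
satisfying (\ref{fields}), the support of a Crisanti--Sommers minimizer $\mu$
has at most $\N$ components.

Each component is a point, or an analytic arc along which every coordinate is
strictly increasing. The atoms of $\mu$ are isolated points of the support or
ends of arcs. Inside an arc $\mu$ has an analytic density, $MX=0$, and
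\begin{equation}\label{FRSB}
\beta\,\mu\{x':x'\le x\}
=\frac{\nabla^3\xi(x)[X,X,X]}{2\sum_s\lambda_sX_s^3/d_s(x_s)^3}.
\end{equation}
\end{theorem}

\begin{proof}
By Lemma \ref{compact} we may assume $\beta\ge\beta_0$. By Lemmas \ref{EL} and
\ref{compact}, the states of all support points then lie in the compact set
\[
\K=\big\{(x,d):\ c_0\one_A\le x\le\one,\ \ c_0\le d_s\le1/c_0,\ \
M(x,d)\le0\big\},
\]
which does not depend on $\beta$ or $h$. Every point of $\K$ is regular, since
$M_{st}>0$ there for each edge $st$ of $\Gamma_A$.

By (\ref{derivE}), Proposition \ref{count} applies at each $y_0\in\K$. Choose
an open box about $y_0$ which lies in the neighborhood given by that
proposition, has sides at most the corresponding $\delta$, and satisfies the
hypotheses of Lemma \ref{ridge}. Finitely many of these boxes cover $\K$. Let
$n_1$ be the largest of the corresponding numbers $n_0$. Choose $\gamma>0$
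such that every subset of $\K$ of $\ell^1$-diameter at most $\gamma$ lies in
one of the boxes.

The function $\Sigma(x)=\sum_s(x_s-d_s(x_s))$ increases along the support, and
its increments are the $\ell^1$-distances between states. Its values lie in
$[-r/c_0,r]$. Cut this interval into $n_2=\lceil(r+r/c_0)/\gamma\rceil$ closed
pieces of length at most $\gamma$. For each piece, consider the least and
greatest support points with $\Sigma$ in that piece. If they are distinct,
Lemma \ref{ridge} and Proposition \ref{count} show that there are at most
$n_1$ gaps between them. Every other gap straddles one of the $n_2-1$ cut
points. So the support has at most $\N=n_2(n_1+1)$ components.

Now take a component which is not a point. Near any of its points it is a
piece of the curve of Lemma \ref{ridge}, over an interval contained in $S$. By
Proposition \ref{count}, the curve and the distribution function $u$ are
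analytic there. On this interval $E(y)=\psi''=0$, so $MX=0$. Differentiating
$E(y)=0$ gives $f_0\cdot\nabla E+u\,f_1\cdot\nabla E=0$, which is (\ref{FRSB})
by (\ref{derivE}).
\end{proof}

\begin{corollary}\label{cor}
Fix a connected model with $r\ge2$. There is an integer $k_0$ such that, at
every temperature, either $\mu$ consists of at most $k_0$ atoms, or the
support of every marginal $\mu_s$ contains an interval.
\end{corollary}

\begin{proof}
Apply Theorem \ref{main} with $A=\{s:h_s\neq0\}$ and $H$ large. If the support
contains no arc, it has at most $\N$ points. If it contains an arc, every
coordinate is strictly increasing along that arc.
\end{proof}

The bound is also locally uniform in the interactions.

\begin{corollary}
In Theorem \ref{main}, one number $\N$ serves for all $\xi$ in a compact set
of polynomials of bounded degree, provided that each of them has $\Gamma_A$
connected.
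\end{corollary}

\begin{proof}
By compactness it is enough to treat a small neighborhood of one polynomial.
The edges of its graph $\Gamma_A$ persist there, so the constants of Lemma
\ref{compact} are uniform. Append the coefficients of $\xi$ to the state $y$,
and give $f_0$ and $f_1$ zero components in these new directions. The data
remain analytic, (\ref{derivE}) is unchanged, and $\K$ remains compact. The
proof of Theorem \ref{main} now applies as written.
\end{proof}

\section{Models That Are Not Connected}
\label{SEC:general}

In a model which is not connected, some coordinates may vanish on an initial
part of the support and become positive later. For $x\in\supp\mu$ let
$U(x)=\{s:x_s>0\}$. This set increases along the support, so it takes at most
$r$ nonempty values. For each such value $U$, let $Z_U$ be the set of support
points with $U(x)=U$, and let $x^U=\inf Z_U$. We call $x^U$ an \emph{onset
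point} if it does not belong to $Z_U$. At an onset point, some species leaves
zero without a jump.

\begin{theorem}\label{general}
Let $\xi$, $h$ and $\beta$ be arbitrary, and fix a species $s$. The components
of $\supp\mu_s$ can accumulate only from the right, and only at the $s$th
coordinates of onset points, of which there are at most $r$. The measure
$\mu_s$ is the sum of an atomic measure and an absolutely continuous measure.
If there is no onset point, $\supp\mu$ has finitely many components.
\end{theorem}

\begin{proof}
Fix a value $U$ containing $s$. The supremum $x^+$ of $Z_U$ is a support point
whose positive coordinates are exactly those in $U$, so $x^+\in Z_U$. Take any
$x^-\in Z_U$, and let $Z$ be the compact set of support points between $x^-$
and $x^+$. Then $Z\subset Z_U$.

Let $W$ be the component containing $s$ of the subgraph of $\Gamma_U$ induced
on $U$. A monomial of $\xi$ in the variables of $U$ involves only variables
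from one such component. So on the face where $x_t=0$ for $t\notin U$,
\[
\Psi(x)=\Psi_W(x_W)+\widetilde\Psi(x_{U\setminus W}).
\]
Here $\Psi_W$ is given by (\ref{Psi}), with $\xi$ restricted to the variables
in $W$. By Lemma \ref{EL}, for every $x\in Z$ the point $x_W$ maximizes
$\Psi_W$ and is a critical point of it. The Hessian of $\Psi_W$ at $x_W$ is
negative semidefinite, and it is irreducible because all coordinates of $x_W$
are positive.

The projection $\mu_W$ of $\mu$ to the coordinates in $W$ is monotone, and it
has the same marginals as $\mu$ for the species in $W$. Its support points
between $x_W^-$ and $x_W^+$ are exactly the projections of points of $Z$.
These are the only facts used in the proof of Lemma \ref{ridge}, so that lemma
applies to $\Psi_W$ and $\mu_W$. The states of the points $x_W$, $x\in Z$,
form a compact set of regular points. The covering argument of Theorem
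\ref{main} shows that $\supp\mu_s\cap[x_s^-,x_s^+]$ has finitely many
components, and that $\mu_s$ has an analytic density inside those which are
intervals.

If $x^U\in Z_U$ we can take $x^-=x^U$. Otherwise we let $x^-$ decrease to
$x^U$. Apart from the point $0$, the support of $\mu_s$ is covered by the
projections of the sets $Z_U$ with $s\in U$. This proves the first two claims.

If there is no onset point, then every marginal has finitely many gaps. Each
gap of $\supp\mu$ projects to a gap of some marginal, and different gaps of
$\supp\mu$ give different gaps of that marginal. This proves the last claim.
\end{proof}

\section{Conclusion}
\label{SEC:concl}

We first compare our results with the one-species theory. When $r=1$ we have
$X=1$, and the condition $E=0$ determines $d=(\xi'')^{-1/2}$ as a function of
$x$. The function $g_0$ of Section \ref{SEC:count} is then
$-\big((\xi'')^{-1/2}\big)''$, and (\ref{neg}) and (\ref{pos}) are approximate
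forms of the rule of signs in \cite{JT}. When $r\ge2$, the condition $E=0$
leaves $r-1$ of the variables $d_s$ free. These remember the part of $\mu$
already traversed, and there is no longer a fixed function of the overlap
whose zeros one could count. Even so, for connected models the conclusion is
the same as for one species. The order parameter is described by finitely many
atoms and finitely many arcs of an explicit differential equation.

Theorem \ref{general} confines any other behavior to onset points. There the
kernel of $M$ may have dimension two or more, and our reduction to a single
curve is not available.

\medskip
\noindent{\bf Question 1.} Can the components of the support accumulate at an
onset point?
\medskip

Our bound $\N$ comes from the Noetherian property and from compactness, and we
have no estimate for it.

\medskip
\noindent{\bf Question 2.} For polynomial $\xi$, is the number of components
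bounded in terms of $r$ and the degree of $\xi$ alone?
\medskip

Finally, Proposition \ref{count} uses nothing about spin glasses beyond the
form of (\ref{system}). Spherical models with vector spins have matrix valued
overlaps, for which the coordinatewise order used in Section \ref{SEC:reduce}
must be replaced by the order of positive semidefinite matrices. It would be
interesting to carry out the reduction in that setting.

\begin{thebibliography}{KRRS}

\bibitem[AZe]{AZe} A. Auffinger and Q. Zeng, Existence of two-step replica
symmetry breaking for the spherical mixed $p$-spin glass at zero temperature,
Comm. Math. Phys. 370 (2019) 377--402.

\bibitem[AZh]{AZh} A. Auffinger and Y. Zhou, The spherical $p+s$ spin glass at
zero temperature, arXiv:2209.03866.

\bibitem[Ba]{Ba} N.N. Bautin, On the number of limit cycles which appear with
the variation of coefficients from an equilibrium position of focus or center
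type, Mat. Sbornik 30 (1952) 181--196.

\bibitem[BS1]{BS1} E. Bates and Y. Sohn, Free energy in multi-species mixed
$p$-spin spherical models, Electron. J. Probab. 27 (2022), arXiv:2109.14790.

\bibitem[BS2]{BS2} E. Bates and Y. Sohn, Crisanti--Sommers formula and
simultaneous symmetry breaking in multi-species spherical spin glasses,
Comm. Math. Phys. 394 (2022), arXiv:2109.14791.

\bibitem[CM1]{CM1} H.-B. Chen and J.-C. Mourrat, Simultaneous replica-symmetry
breaking for vector spin glasses, arXiv:2411.14105.

\bibitem[CM2]{CM2} H.-B. Chen and J.-C. Mourrat, Free energy of non-convex
multi-species spherical spin glasses, arXiv:2609.32710.

\bibitem[Con]{Con} The convex structure of the Crisanti--Sommers formula for
multi-species spin glasses, preprint, arXiv:2612.07384.

\bibitem[CS]{CS} A. Crisanti and H.-J. Sommers, The spherical $p$-spin
interaction spin glass model: the statics, Z. Phys. B 87 (1992) 341--354.

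\bibitem[G]{G} B.S. Goh, Necessary conditions for singular extremals involving
multiple control variables, SIAM J. Control 4 (1966) 716--731.

\bibitem[JT]{JT} A. Jagannath and I. Tobasco, Bounds on the complexity of
replica symmetry breaking for spherical spin glasses, Proc. Amer. Math. Soc.
146 (2018) 3127--3142, arXiv:1607.02134.

\bibitem[KRRS]{KRRS} R. Kenyon, C. Radin, K. Ren and L. Sadun, Multipodal
structure and phase transitions in large constrained graphs, J. Stat. Phys.
168 (2017) 233--258.

\bibitem[L]{L} G.G. Lorentz, An inequality for rearrangements, Amer. Math.
Monthly 60 (1953) 176--179.

\bibitem[Rob]{Rob} H. Robbins, Junction phenomena for optimal control with
state-variable inequality constraints of third order, J. Optim. Theory Appl.
31 (1980) 85--99.

\bibitem[Rou]{Rou} R. Roussarie, Bifurcations of Planar Vector Fields and
Hilbert's Sixteenth Problem, Birkh\"auser, Basel, 1998.

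\bibitem[S]{S} H.J. Sussmann, A bang-bang theorem with bounds on the number of
switchings, SIAM J. Control Optim. 17 (1979) 629--651.

\bibitem[T]{T} M. Talagrand, Free energy of the spherical mean field model,
Probab. Theory Related Fields 134 (2006) 339--382.

\end{thebibliography}

\end{document}
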